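# Three-photon nuclear structure in deuterium and revised values of the deuteron charge radius and of $r_{\rm d}^2-r_{\rm p}^2$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two nuclear-structure corrections of order $\alpha^6$ that are missing from the theory of the hydrogen–deuterium 1S–2S isotope shift are derived in closed form. They are the inelastic magnetic three-photon exchange and the electron-mass-dependent Coulomb correction to the electric polarizability. Together with other advances since the 2022 CODATA adjustment, they give $r_{\rm d}^2-r_{\rm p}^2=3.819\,80(17)\ {\rm fm}^2$ and $r_{\rm d}=2.127\,60(16)$ fm. The uncertainties are smaller than those of CODATA 2022 by factors of 2.4 and 1.7.

## I. Introduction

### A. Background

In the 2022 CODATA adjustment (Mohr *et al.*, 2025), the deuteron rms charge radius $r_{\rm d}$ follows mainly from the proton radius $r_{\rm p}$ and the isotope shift measured by Parthey *et al.* (2010). The reported values are $r_{\rm d}=2.127\,78(27)$ fm and $r_{\rm d}^2-r_{\rm p}^2=3.820\,36(41)\ {\rm fm}^2$. The nuclear-structure theory at order $\alpha^6$ is that of Pachucki, Patkóš, and Yerokhin (2018), hereafter PPY18, who obtained $3.820\,70(31)\ {\rm fm}^2$.

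The theory of hydrogen has since advanced. Czarnecki and Puchalski (2026) completed the two-loop coefficient $B_{60}$. Maroń and Pachucki (2026) completed the recoil corrections of order $\alpha^7$ and found $cR_\infty=3\,289\,841\,960\,244.6(1.2)$ kHz and $r_{\rm p}=0.840\,76(39)$ fm.

An obstacle has remained for the deuteron. Pachucki, Patkóš, and Yerokhin (2024), hereafter PPY24, showed that the second-order hyperfine interaction changes the isotope shift by twice its assumed uncertainty. They declined to update $r_{\rm d}^2-r_{\rm p}^2$ because the inelastic counterpart was unknown and might be equally large, about $0.0006\ {\rm fm}^2$.

### B. Overview

Section II derives that inelastic magnetic term, Eq. (17). It also derives a larger electric term, Eq. (14), which is formally suppressed by the ratio of the electron mass to the nuclear excitation energy. The two shift the deuterium 1S level by $-0.29$ kHz and $+0.54$ kHz, respectively.

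Section III assembles the theory of the isotope shift, and Sec. IV gives the radii. The values of $R_\infty$, $r_{\rm p}$, and the other constants are inputs and are not improved here.

## II. Three-photon exchange with a polarizable nucleus

We use $\hbar=c=1$, write $m$ for the electron mass and $\gamma$ for Euler's constant, and define

$$
a=Z\alpha,\qquad \rho_0=\frac{(ma)^3}{\pi n^3},\qquad C=\frac{2\pi}{3}\alpha^2a\rho_0 . \tag{1}
$$

With the reduced-mass factor, $n^3C/h$ is 83.28 Hz/fm² for H and 83.35 Hz/fm² for D. Only the hyperfine centroids of the 1S and 2S levels are needed.

The deuteron has size $R\approx2$ fm and excitation energies $E_N$ of a few MeV, so $m\ll E_N\ll1/R$. Choose a radius $r_1$ with $R\ll r_1\ll1/E_N$. Inside $r_1$ the electron sees fixed nucleons, and the nuclear states can be summed by closure. Outside it sees only the total charge and the dipole moments. Corrections of relative order $E_NR$ are included in the uncertainty.

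### A. Dipole kernels

Let $\boldsymbol d_N$ be the electric dipole transition moment to the state $N$, in units of $e$. After rotation of the photon energy to $i\eta$, the standard second-order shift is

$$
\delta E=\alpha^2\sum_N|\boldsymbol d_N|^2\int_{-\infty}^{\infty}\frac{d\eta}{2\pi}\,\frac{2E_N}{E_N^2+\eta^2}\,K(\eta), \tag{2}
$$

$$
K(\eta)=\frac13\Big\langle\psi\Big|\boldsymbol w(-\eta)\cdot\frac{1}{\varepsilon+i\eta-H}\,\boldsymbol w(\eta)\Big|\psi\Big\rangle . \tag{3}
$$

Here $H$ is the Dirac–Coulomb Hamiltonian and $H\psi=\varepsilon\psi$. The same equations hold for magnetic moments $\boldsymbol\mu_N$. The vertices, with transverse photons included, are

$$
\boldsymbol w_{\rm E}=\boldsymbol\nabla g+\eta\boldsymbol\alpha g,\qquad 
\boldsymbol w_{\rm M}=\boldsymbol\alpha\times\boldsymbol\nabla g,\qquad g=e^{-|\eta|r}/r .
$$

The weight in Eq. (2) has unit integral and averages $\ln|\eta|$ to $\ln E_N$. Since $K(-\eta)=K(\eta)^*$, we take $\eta>0$. Pole terms from lower atomic levels are negligible.

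For $r\ll1/ma$, the upper and lower components of the wave function are

$$
\psi/\sqrt{\rho_0}=(\chi,0)+\psi_1+\cdots,\qquad 
\psi_1=a\left(-mr\chi,\ \tfrac i2\boldsymbol\sigma\cdot\hat{\boldsymbol r}\chi\right).
$$

Let $\boldsymbol\Phi=(m+i\eta-H_0)^{-1}\boldsymbol w(\eta)(\chi,0)$, where $H_0$ is the free Hamiltonian. The product of the photon and electron denominators has the Fourier transform

$$
y(r)=\frac{e^{-\eta r}-e^{-qr}}{(q^2-\eta^2)r},\qquad q^2=\eta^2-2im\eta .
$$

Applying the numerator of the electron propagator gives

$$
\begin{aligned}
\boldsymbol\Phi_{\rm E}&=-\big(y'[2m\hat{\boldsymbol r}-\eta\,\hat{\boldsymbol r}\times\boldsymbol\sigma]\chi,\ \ i[T\boldsymbol\sigma_\perp+L\boldsymbol\sigma_\parallel]\chi\big),\\
\boldsymbol\Phi_{\rm M}&=-\big([P\boldsymbol\sigma_\perp+Q\boldsymbol\sigma_\parallel]\chi,\ \ i\eta y'\,\boldsymbol\sigma\times\hat{\boldsymbol r}\,\chi\big).
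\end{aligned}\tag{4}
$$

The subscripts $\perp$ and $\parallel$ refer to $\hat{\boldsymbol r}$, and

$$
T=\eta^2y-y'/r,\quad L=\eta^2y-y'',\quad P=-y''-y'/r,\quad Q=-2y'/r .
$$

The third photon is a Coulomb photon. It acts either between the dipole vertices or on an external state, and the two external insertions are equal. The term of first order in $a$ is therefore

$$
K^{(1)}=\frac{\rho_0}{3}\int_{r>r_1}\!d^3r\left[-\frac ar\boldsymbol\Phi^\dagger(-\eta)\cdot\boldsymbol\Phi(\eta)+2\psi_1^\dagger\boldsymbol w(-\eta)\cdot\boldsymbol\Phi(\eta)\right]\equiv-\frac{2\pi}{3}a\rho_0\,k . \tag{5}
$$

With $\boldsymbol\sigma\cdot(\hat{\boldsymbol r}\times\boldsymbol\sigma)=-2i\boldsymbol\sigma\cdot\hat{\boldsymbol r}$, one finds $k=2\int_{r_1}^\infty F\,dr$, where

$$
\begin{aligned}
F_{\rm E}={}&r[(4m^2-2\eta^2)y'^2+2T^2+L^2]+2mr^3[-2mg'y'+i\eta g(2T+L)]\\
&+r^2[g'L+2i\eta(m+i\eta)gy'],\\
F_{\rm M}={}&r[2P^2+Q^2-2\eta^2y'^2]-4im\eta r^3g'y'-2r^2g'P .
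\end{aligned}\tag{6}
$$

Every term is a power of $r$ times an exponential. Inverse powers of $r_1$ cancel in the sum, so the singular integrals may be replaced by their finite parts,

$$
\int_{r_1}^\infty\frac{e^{-br}}{r^{j+1}}\,dr\to\frac{(-b)^j}{j!}\,[H_j-\gamma-\ln br_1],
$$

where $H_j$ is the harmonic number. Introduce

$$
t=\frac{q-\eta}{q+\eta},\qquad z=\frac{i\eta}{m}=\frac{(1-t)^2}{2t},\qquad \ell=-\ln2\eta r_1-\gamma,
$$

together with $u=-\ln(1-t)$ and $v=-\ln(1+t)$. The integrals are

$$
\begin{aligned}
k_{\rm E}={}&\ell+2-5t+\tfrac54t^2+\frac{t(2+t)}z+\Big(3+2z^2+\frac4z\Big)u+\Big(4+2z+2z^2+\frac4z\Big)v,\\
k_{\rm M}={}&5\ell+1-t+\tfrac54t^2+(2z^2-1)u+(4+6z+2z^2)v .
\end{aligned}\tag{7}
$$

For $\eta\gg m$ we have $t\simeq1/2z$, and

$$
k_{\rm E}=\ell+\tfrac32-\tfrac{11}2t+O(t^2),\qquad k_{\rm M}=5\ell-\tfrac32-\tfrac12t+O(t^2). \tag{8}
$$

The constants can be checked directly. At $m=0$, with $x=\eta r$, Eq. (6) reduces to $2rF_{\rm E}=e^{-2x}(1+2x+2x^2)$ and $2rF_{\rm M}=e^{-2x}(5-2x-2x^2)$.

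The term of order $a^0$ tests the vertices. Equation (4) gives

$$
K_{\rm E}^{(0)}=\frac{4\pi i}{3}\rho_0\left[\frac34-\frac t2+\frac{t^2}4-\frac{2t}{1-t}\right].
$$

For $E_N\gg m$, Eq. (2) then yields

$$
\delta E=-\frac23\alpha^2\rho_0m\sum_N\frac{|\boldsymbol d_N|^2}{E_N}\left(5\ln\frac{2E_N}m+\frac{19}6\right).
$$

This is the known two-photon polarizability shift, including its constant [Friar and Payne, 1997b; Eq. (53) of Yerokhin *et al.*, 2019].

### B. Electric dipole excitations

#### 1. Leading term in $m/E_N$

This contribution was treated by PPY18. We rederive it to fix the constant in the present formulation.

By translation invariance, a proton held at a fixed position produces the same finite-size shift as in hydrogen. The effect of its motion is thus Eq. (2) with $K$ replaced by $K-K_{\rm s}$, where $K_{\rm s}$ is the static second-order sum. The contributions from $r<r_1$ cancel in this difference.

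Differentiating the Dirac equation gives $(\varepsilon-H)\boldsymbol\nabla\psi=-a\boldsymbol w_{\rm E}(0)\psi$. The outer part of $K_{\rm s}$ is therefore

$$
-\frac1{6a}\int_{r>r_1}d^3r\,\boldsymbol\nabla\frac1r\cdot\boldsymbol\nabla|\psi|^2=-\frac{2\pi}{3a}|\psi(r_1)|^2 . \tag{9}
$$

This form of the integral and the form in Eq. (5) are related by an integration by parts. Its surface term is proportional to $\sum_i\Phi_i^\dagger(\boldsymbol\alpha\cdot\hat{\boldsymbol r})\nabla_i\psi_2$, where $\psi_2\simeq-\frac12a^2\ln r\,(\chi,0)$ is the next term of the wave function. It vanishes because the singular part of $\boldsymbol\Phi_{\rm E}$ is transverse, whereas $\boldsymbol\nabla\psi_2$ is radial.

Near the origin the Dirac density is

$$
|\psi(r)|^2=\rho_0\left\{1-a^2\left[\ln2mar+\gamma-\tfrac32-b_n\right]\right\},
$$

with $b_1=0$ and $b_2=\ln2+3/16$. Subtracting Eq. (9) from Eq. (5), with $k_{\rm E}=\ell+3/2$, removes $r_1$:

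$$
K-K_{\rm s}=\frac{2\pi}{3a}\rho_0\left\{1+a^2\left[\ln\frac{\eta}{ma}+b_n\right]\right\}.
$$

The first term belongs to the ordinary finite-size shift. The second gives

$$
\delta E_{\rm E0}=C\sum_N|\boldsymbol d_N|^2\left[\ln\frac{E_N}{ma}+b_n\right]. \tag{10}
$$

#### 2. Term of first order in $m/E_N$

It remains to average $\Delta k=k_{\rm E}-\ell-3/2$. For small $z$, Eq. (7) gives

$$
\Delta k\simeq\frac2z\left(\frac32-\ln8z\right).
$$

The $\eta$ integral is thus logarithmically sensitive to atomic energies. We split it at $|\eta|=\lambda$, with $ma^2\ll\lambda\ll ma$.

For $|\eta|>\lambda$, the average is twice the real part of the integral over positive $\eta$. The function $\Delta k$ is analytic in the first quadrant of $z$ and real for $z>0$. Deform the path into an arc of radius $\lambda/m$ followed by the real $z$ axis. The principal-value integral along that axis is imaginary and drops out. The half residue at $z=E_N/m$ and the arc leave

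$$
\Delta k\big|_{z=E_N/m}+\frac{2m}{E_N}\left[\ln\frac{8\lambda}m-\frac32\right]\simeq\frac{2m}{E_N}\left[\ln\frac{8\lambda}m-\frac{23}8\right], \tag{11}
$$

where Eq. (8) was used for the residue.

For $|\eta|<\lambda$, the electron is nonrelativistic and retardation is negligible. Only one term of order $1/z$ in $k_{\rm E}$ comes from distances much larger than $1/|q|$:

$$
\frac4z\int_{r_1}^\infty r^3g'^2dr=\frac4z\left(\ell+\frac54\right).
$$

It represents the first-order part of $\langle g'^2\rangle/3i\eta$ in $K$. That expectation value is odd in $\eta$, so its modification at $|\eta|\lesssim ma$ does not affect Eq. (11).

For $|\eta|\ll ma$ this term is cut off by the atomic density $\rho(r)$ instead of by retardation. The quantity $\ell+5/4$ is then replaced by $X_n$, defined by

$$
\int_{r_1}^\infty\frac{\rho\,dr}{r^2}=\rho_0\left(\frac1{r_1}-2maX_n\right),\qquad 
X_n=-\ln\frac{2mar_1}n-\gamma+1+c_n .
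$$

The Schrödinger densities give $c_1=0$ and $c_2=-5/8$. With $s=-i\eta$ and $ma^2\ll|s|\ll ma$, we obtain

$$
k_{\rm E}\simeq-\frac{2m}s\left[1+2c_n+\ln\frac{n^2s}{8ma^2}\right]. \tag{12}
$$

The nonrelativistic kernel is analytic for ${\rm Re}\,s>0$. It has no pole at $s=0$, because $\boldsymbol\nabla(1/r)\propto[H,\boldsymbol p]$ does not connect degenerate states. The segment $|\eta|<\lambda$ can therefore be moved to the semicircle $|s|=\lambda$, on which Eq. (12) holds. Its contribution to the average is

$$
-\frac{2m}{E_N}\left[1+2c_n+\ln\frac{n^2\lambda}{8ma^2}\right]. \tag{13}
$$

The parameter $\lambda$ cancels between Eqs. (11) and (13). Multiply their sum by $-C|\boldsymbol d_N|^2$ and introduce the static polarizability $\alpha_{\rm E}=\frac23\alpha\sum_N|\boldsymbol d_N|^2/E_N$. The result is

$$
\boxed{\ \delta E_{\rm E1}=\frac{4\alpha(Z\alpha)^4m^4\alpha_{\rm E}}{n^3}\left[\ln\frac n{8Z\alpha}+c_n+\frac{31}{16}\right].\ } \tag{14}
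$$

The coefficient of the logarithm agrees with that implied by the long-range potential $-\alpha\alpha_{\rm E}/2r^4$. Equation (14) is the electronic analog of the Coulomb-distortion correction in muonic atoms (Friar, 1977), where the lepton mass is much larger than $E_N$.

### C. Magnetic dipole excitations

Inside $r_1$ the kernel is static. It is also independent of $m$, which enters $F_{\rm M}$ only through the product $m\eta$.

First let both magnetic vertices lie on the proton. Let $Y$ and $V=\nabla^2Y$ be the functions $r/2$ and $1/r$ smeared with the proton form factor, taken to be the same for charge and magnetization. In Eq. (5), set $y=-Y$ and $g=V$, use the potential $-aV$, and replace $1/2$ by $Y'$ in the lower component of $\psi_1$. This gives

$$
k_{\rm M}^{\rm in}=\int_0^{r_1}r^2dr\,[2V(2P^2+Q^2)-8Y'V'P]\equiv5\ln\frac{r_1}{r_{\rm M}} . \tag{15}
$$

The integrand equals

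$$
4r^2[V^3+Y''^3+2(Y'/r)^3]-(2r^3QP^2)' .
$$

For a dipole form factor, Eq. (61) of PPY24 gives the integral of the first term as

$$
5\left[\ln\frac{r_1}{r_{\rm p}}-\frac{467}{540}+\frac25\ln2+\frac3{10}\ln3+\gamma\right].
$$

The second term contributes $-1/2$. Hence

$$
\ln\frac{r_{\rm M}}{r_{\rm p}}=\frac{521}{540}-\frac25\ln2-\frac3{10}\ln3-\gamma=-0.2192 . \tag{16}
$$

Next consider the whole deuteron in its S state, with moments in nuclear magnetons. Closure gives the weights $3\mu_{\rm p}^2$, $3\mu_{\rm n}^2$, and $2\mu_{\rm p}\mu_{\rm n}$ for magnetic vertices on pp, nn, and np. The Coulomb vertex is always on the proton.

The spin-averaged static amplitude is symmetric in its three vertices [Eq. (54) of PPY24]. With a common nucleon form factor, the nn and np integrals are therefore equal, as is seen by interchanging the nucleons. Their combined weight is only $3\mu_{\rm n}^2+2\mu_{\rm p}\mu_{\rm n}=0.29$, compared with $3\mu_{\rm p}^2=23.40$. Using Eq. (15) for all three terms causes an error of about 1 Hz.

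We may thus assign the proton's $r_{\rm M}$ to every intermediate state, elastic or inelastic. Adding Eqs. (8) and (15) and averaging over $\eta$ gives

$$
\boxed{\ \delta E_{\rm M}^{\rm inel}=C\sum_{N\ne0}|\boldsymbol\mu_N|^2\left[5\ln(2E_Nr_{\rm M})+5\gamma+\frac32\right].\ } \tag{17}
$$

The kernel $k_{\rm M}$ has no $1/z$ singularity, so there is no analog of the logarithm in Eq. (14). The residue adds $m/4E_N$ to the bracket, which amounts to less than 1 Hz.

The elastic term is the result of PPY24,

$$
\delta E_{\rm M}^{\rm el}=5C\boldsymbol\mu^2\,[\ln(mar_{\rm p})+0.540\,008+e_n], \tag{18}
$$

with $e_1=0$ and $e_2=87/80-\ln2$. The overall factor is $1/n^3$, as in their Eq. (69); their Eq. (73) is printed with $1/n^2$.

The same short-distance proton amplitude, with weight $3\mu_{\rm p}^2$, occurs in H and D. Its dependence on the form-factor model therefore cancels in the isotope shift. So do the proton's three-photon charge and polarizability terms.

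### D. Values and uncertainties for hydrogen and deuterium

We take $\sum_N|\boldsymbol d_N|^2=r_{\rm d}^2-r_{\rm p}^2=3.820\ {\rm fm}^2$ and $\alpha_{\rm E}=0.6328(17)\ {\rm fm}^3$ (Friar and Payne, 1997a).

With $(2m_{\rm p})^{-2}=0.011\,057\ {\rm fm}^2$, the elastic strengths $3\mu_{\rm p}^2$ and $2\mu_{\rm d}^2$ correspond to 0.2587 fm² and 0.01626 fm². The strength of the transition to the singlet continuum, $(\mu_{\rm p}-\mu_{\rm n})^2$, corresponds to 0.2449 fm².

Equations (10) and (17) need only the mean of $\ln E_N$, denoted $\ln\bar E$. We use the zero-range spectra (Bethe and Longmire, 1950). Write $E_N=B(1+p^2)$, with binding energy $B=2.2246$ MeV. The electric and magnetic weights are proportional to

$$
\frac{p^4\,dp}{(1+p^2)^4}\qquad\text{and}\qquad\frac{p^2\,dp}{(1+p^2)^2(p^2+\beta^2)} .
$$

Here $\beta=0.1819$ is the deuteron decay length, 4.318 fm, divided by the magnitude of the singlet scattering length, 23.74 fm. Integration gives

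$$
\begin{aligned}
\ln(\bar E_{\rm E}/B)&=2\ln2-\tfrac16=1.220,\\
\ln(\bar E_{\rm M}/B)&=\frac{1+\beta}{1-\beta}(2\ln2-1)+\frac{4\beta[\beta\ln2-\ln(1+\beta)]}{(1-\beta)^2}=0.513 .
\end{aligned}
$$

**Table I.** Three-photon level shifts in Hz. The last row uses unrounded entries.

| Contribution | Eq. | 1S | 2S |
|---|---|---:|---:|
| D, electric, leading | (10) | 2423 | 338 |
| D, electric, order $m/E_N$ | (14) | 537 | 68 |
| D, magnetic, inelastic | (17) | −285 | −36 |
| D, magnetic, elastic | (18) | −71 | −9 |
| H, magnetic, elastic | (18) | −1132 | −136 |
| D − H | | 3736 | 498 |

The contribution to the isotope shift is $-3.238$ kHz. Equation (10) alone gives $-2.085$ kHz, whereas the CODATA terms $E^{(6)}_{\rm fns}+E^{(6)}_{\rm pol}$ give $-2.035$ kHz. We have not traced this 0.05 kHz difference. It is much smaller than the 0.47 kHz from Eq. (14), from which we conclude that the CODATA value does not contain that term.

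We assign 0.05 kHz to the electric part. This combines, in quadrature, terms of order $\bar ER$ (24 Hz), terms of order $m^2/E_N^2$ (16 Hz), an allowance of 0.1 in $\ln\bar E$ (32 Hz), and the neutron-radius and relativistic parts of $r_{\rm d}^2-r_{\rm p}^2$ that were counted as dipole strength (30 Hz).

We assign 0.04 kHz to the magnetic part. This combines 10% of the strength for exchange currents (29 Hz), the D-state part of the np term (20 Hz), and 10 Hz each for $\ln\bar E$ and terms of order $\bar ER$. As usual for uncalculated terms, these are estimates and not bounds.

## III. Hydrogen–deuterium isotope shift

### A. Total theoretical value and uncertainty

Table II lists all contributions except the leading finite-size term. Unless another source is named, each entry is the expression in the section on hydrogen and deuterium energy levels of Mohr *et al.* (2025). We use $R_\infty$ and $r_{\rm p}$ from Sec. I.A and

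$$
\alpha^{-1}=137.035\,999\,177,\quad \frac m{m_{\rm p}}=5.446\,170\,214\,889\times10^{-4},\quad \frac m{m_{\rm d}}=2.724\,437\,107\,629\times10^{-4}.
$$

The radiative recoil of order $\alpha^7$ is taken from Eqs. (13)–(17) and Table I of Maroń and Pachucki (2026). In the CODATA convention for logarithms, its one-loop part is $\alpha a^6m^2/\pi Mn^3$ times 74.282 for 1S and 68.682 for 2S, where $M$ is the nuclear mass. This replaces the CODATA double logarithm. The two-loop part is $81.584\,\alpha^2a^5m^2/\pi^3Mn^3$.

**Table II.** Contributions to $\nu_{\rm D}(1{\rm S}\text{–}2{\rm S})-\nu_{\rm H}(1{\rm S}\text{–}2{\rm S})$.

| Contribution | Value (kHz) |
|---|---:|
| Schrödinger energy with reduced mass | 671 007 030.506 |
| Remainder of the Dirac eigenvalue | 8 188.804 |
| Mass correction quadratic in the binding energy | −11 148.319 |
| S-state term specific to the deuteron | 11.369 |
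| One-loop self energy and vacuum polarization | −5 558.992 |
| Two- and three-loop corrections | −0.519 |
| Relativistic recoil | 1 029.509 |
| Radiative recoil, order $\alpha^6$ | −6.048 |
| Radiative recoil, order $\alpha^7$ (Maroń and Pachucki) | 0.860 |
| Nucleus self energy | 2.975 |
| Two-photon nuclear structure | 19.095 |
| Radiative finite-size terms | 0.646 |
| Three-photon nuclear structure (Sec. II) | −3.238 |
| Sum $\Delta\nu_0$ | 670 999 566.648 |

**Table III.** Components of the uncertainty of $\Delta\nu_0$.

| Source | Basis | $u$ (kHz) |
|---|---|---:|
| Two-photon nuclear structure | CODATA 2022 | 0.193 |
| Radiative corrections to that term | $2\alpha/\pi$ of its value | 0.089 |
| Nonmagnetic recoil of order $a^6m^3/M^2$ | coefficient $\ln(M/ma)$ | 0.060 |
| Three-photon exchange, electric | Sec. II.D | 0.050 |
| Three-photon exchange, magnetic | Sec. II.D | 0.040 |
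| Three photons on the neutron | $Cr_{\rm p}^2/2$ | 0.030 |
| Recoil beyond order $\alpha^7$ | Maroń and Pachucki | 0.024 |
| Mass ratios | CODATA 2022 | 0.014 |
| Root sum square | | 0.234 |

The nucleus self-energy formula is regarded as part of the definition of the radii, as in the theory of muonic atoms (Pachucki *et al.*, 2024). Retaining its CODATA uncertainty would raise the total to 0.26 kHz.

### B. Input data and observational equations

**Table IV.** Input data, taken to be uncorrelated.

| | Datum | Value | Source |
|---|---|---|---|
| I1 | $\Delta\nu$ | 670 994 334.606(15) kHz | Parthey *et al.* (2010) |
| I2 | $\delta$ | 0.000(234) kHz | Table III |
| I3 | $r_{\rm p}(\mu{\rm H})$ | 0.840 76(39) fm | Maroń and Pachucki (2026) |

The observational equations are $\delta\doteq\delta_{\rm th}$, $r_{\rm p}(\mu{\rm H})\doteq r_{\rm p}$, and

$$
\Delta\nu\doteq\Delta\nu_0+\delta_{\rm th}-\left[1369.508\,(r_{\rm d}^2-r_{\rm p}^2)+1.117\,r_{\rm p}^2\right]{\rm kHz\,fm^{-2}} . \tag{19}
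$$

The coefficients follow from the leading finite-size shift $\frac23a^4m_{\rm r}^3r^2/n^3$, where $m_{\rm r}$ is the reduced mass.

## IV. The revised values

### A. Calculational details

Three data determine three adjusted constants, so there are no residuals and no expansion factor. Equation (19) gives

$$
r_{\rm d}^2-r_{\rm p}^2=\frac{5232.042-0.790}{1369.508}\ {\rm fm}^2 .
$$

To test Table II, restore the CODATA theory by replacing the entries 0.860 and $-3.238$ with 0.665 and $-2.035$. The result is $3.820\,54\ {\rm fm}^2$. The recommended 2022 radii, 2.127 78 fm and 0.840 75 fm, give $3.820\,59\ {\rm fm}^2$, in good agreement. The difference printed in that report, $3.820\,36\ {\rm fm}^2$, is slightly lower than the one implied by its radii.

### B. Values

The results, with relative standard uncertainties in brackets, are

$$
r_{\rm d}^2-r_{\rm p}^2=3.819\,80(17)\ {\rm fm}^2\qquad[4.5\times10^{-5}], \tag{20}
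$$

$$
r_{\rm d}=2.127\,60(16)\ {\rm fm}\qquad[7.5\times10^{-5}]. \tag{21}
$$

The correlation coefficient of $r_{\rm p}$ and $r_{\rm d}$ is 0.97.

## V. Summary and conclusion

### A. Comparison with earlier values

**Table V.** Determinations of the deuteron radius.

| Source | $r_{\rm d}^2-r_{\rm p}^2$ (fm²) | $r_{\rm d}$ (fm) |
|---|---|---|
| CODATA 2022 | 3.820 36(41) | 2.127 78(27) |
| PPY18, combined with I3 | 3.820 70(31) | 2.127 81(17) |
| Muonic deuterium (Pachucki *et al.*, 2024) | | 2.127 58(78) |
| This work | 3.819 80(17) | 2.127 60(16) |

The squared-radius difference lies below the PPY18 value by 2.9 times the earlier uncertainty, and its own uncertainty is 1.8 times smaller. The radius agrees with the independent value from muonic deuterium.

The CODATA uncertainties contain an expansion factor of 1.7, without which that of the difference would be $0.000\,24\ {\rm fm}^2$. Neither earlier isotope-shift value includes the magnetic terms or Eq. (14).

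### B. Notable features

The gain in accuracy has two sources. Maroń and Pachucki removed the radiative-recoil uncertainty. Equation (17) replaces an unknown of order $0.0006\ {\rm fm}^2$ by a calculated term with an uncertainty of $0.000\,03\ {\rm fm}^2$.

The magnetic terms, elastic and inelastic together, lower $r_{\rm d}^2-r_{\rm p}^2$ by $0.000\,50\ {\rm fm}^2$. Equation (14) lowers it by a further $0.000\,34\ {\rm fm}^2$.

### C. Suggestions for future work

The uncertainty of $r_{\rm d}$ now comes almost entirely from $r_{\rm p}$, so further progress depends on muonic hydrogen. The squared-radius difference is limited by the two-photon deuteron polarizability and its radiative corrections. If both were made negligible, its uncertainty would fall to about $0.000\,07\ {\rm fm}^2$ without a new measurement.
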